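\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Two or infinitely many periodic orbits]
{On the multiplicity of periodic orbits for magnetic systems on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a fibrewise convex energy level in a twisted cotangent bundle
over the two-sphere carries exactly two or infinitely many periodic orbits,
provided that it surrounds a section and its trajectories have no inflection
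points. In particular, this holds on every energy level of every nowhere
vanishing magnetic field on the round sphere. Neither non-degeneracy nor the
contact type property is assumed. On a closed hyperbolic surface, every smooth
function greater than one is the geodesic curvature of infinitely many closed
curves.
\end{abstract}

\maketitle


\section{Introduction\label{sec:intro}}

Let $M$ be a closed connected oriented surface. A $2$-form $\sigma$ on $M$
determines the {\bf twisted symplectic form}
$\omega_\sigma=\rmd\lambda+\pi^*\sigma$ on $T^*M$, where $\lambda$ is the
Liouville form and $\pi$ the foot point map. Let $H$ be a smooth function on
$T^*M$ that is fibrewise superlinear with positive definite fibrewise Hessian.
We call $\{H=E\}$ a {\bf Tonelli level} if $E$ exceeds the minimum of $H$ on
each fibre. The projections of its orbits to $M$ are its {\bf trajectories}.
There is exactly one through each point in each direction. Hence, after the
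choice of an auxiliary metric on $M$, the level is identified with the unit
tangent bundle $Y$, and the trajectories become the unit speed solutions of
\begin{equation}
\label{eq:main}
\kappa_\gamma=f(\dot\gamma).
\end{equation}
Here $\kappa_\gamma$ is the geodesic curvature, positive for left turns, and
$f$ is a smooth function on $Y$, the {\bf curvature function} of the level.
Periodic orbits are counted without their iterates.

\begin{thm}
\label{thm:sphere}
A Tonelli level in a twisted cotangent bundle over $S^2$ whose curvature
function with respect to the round metric has no zeros carries exactly two or
infinitely many periodic orbits.
\end{thm}

For the kinetic energy of the auxiliary metric, $f$ is up to sign the density
of $\sigma$ divided by $\sqrt{2E}$. This gives:

\begin{cor}
\label{cor:round}
A nowhere vanishing magnetic field on the round $2$-sphere has exactly two or
infinitely many closed magnetic geodesics on every positive energy level.
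\end{cor}

Both alternatives occur in Theorem \ref{thm:sphere}. For a constant field all
orbits are closed, and Katok's perturbation by a small irrational rotation
leaves two of them, cf.\ \cite{ben16b}. Already the levels in Corollary
\ref{cor:round} need not be of contact type, see Remark \ref{rem:contact}.
In higher genus the first alternative disappears.

\begin{thm}
\label{thm:hyp}
A Tonelli level in a twisted cotangent bundle over a closed surface of Gauss
curvature $-1$ carries infinitely many periodic orbits if its curvature
function satisfies $|f|>1$.
\end{thm}

The bound is sharp, because $f\equiv1$ is the horocycle flow, which has no
periodic orbit, see \cite{gin96}.

From now on $M$ is oriented so that $f>0$. An {\bf oval} is a closed
trajectory, possibly iterated, that bounds an immersed disc on its left.
Trajectories near an oval, written as normal graphs over its periodic
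extension, solve a scalar second order equation. The oval has
{\bf conjugate points} if the linearised equation has a non-trivial solution
with two zeros in $\R$. Theorems \ref{thm:sphere} and \ref{thm:hyp} follow at
once from the next two statements.

\begin{thm}
\label{thm:section}
Let $\chi(M)\neq0$. Consider a Tonelli level and an auxiliary metric with Gauss
curvature $K\geq-k^2$ such that $f>k\geq0$. If there are only finitely many
periodic orbits and all ovals have conjugate points, then $M=S^2$ and there are
exactly two periodic orbits.
\end{thm}

\begin{thm}
\label{thm:flat}
Under the assumptions of Theorem \ref{thm:sphere} or \ref{thm:hyp}, an oval
without conjugate points forces infinitely many periodic orbits.
\end{thm}

The search for closed curves of prescribed positive geodesic curvature was
promoted by Arnol'd \cite{arn86}. For arbitrary Hamiltonians on twisted
cotangent bundles over $S^2$, Benedetti-Zehmisch \cite{bz15} obtained one
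periodic orbit on almost every compact regular level. For functions $f$ that
depend on the foot point only, Schneider found two closed solutions of
\eqref{eq:main} on the round sphere \cite{sch11} and one on hyperbolic surfaces
if $f>1$ \cite{sch12b}. He treated convex spheres in \cite{sch12a}. At
sufficiently low energies, the alternative of two or infinitely many orbits is
due to Benedetti \cite{ben16a}, and infinitely many orbits in higher genus to
Ginzburg-G\"urel-Macarini \cite{ggm15}. Both rely on the contact type property.
By Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{chhl} the
alternative holds on all Tonelli levels over $S^2$ that are of contact type.
Variational methods give infinitely many orbits on almost all levels in a
certain range, see \cite{aabmt17}. The present results concern individual
levels, and they put no restriction on the derivatives of $f$.

We stress what is not proved. Our theorems do not decide whether every energy
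level of every magnetic system on $S^2$ carries a periodic orbit. Fields that
change sign are not covered, and for a general metric Theorem \ref{thm:sphere}
applies only at those energies where its hypothesis holds.

The division into Theorems \ref{thm:section} and \ref{thm:flat} is modelled on
the work of Franks \cite{fra92} and Bangert \cite{ban93} on closed geodesics.
The Birkhoff annulus used there is not available, since the reverse of a
trajectory is not a trajectory. Our substitute is the set of all loops of
trajectories that bound a convex immersed disc. The corner of such a loop is a
transverse self-intersection that cannot degenerate unless the orbit closes up.
Therefore these loops form a surface transverse to the flow, and curve
shortening shows that this surface meets every recurrent orbit that is not
periodic. For Theorem \ref{thm:flat} we apply the Poincar\'e-Birkhoff theorem
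to the equation for the support function. On the sphere, polar duality turns
the outside of an oval into an inside.


\section{The loop lemma\label{sec:loop}}

In this section and the next we assume $K\geq-k^2$ and fix a number $a$ with
$k<a<\min f$. A {\bf loop} is a smooth unit speed arc whose end points agree.
Its {\bf angle} is the turning angle in $(-\pi,\pi]$ from the final to the
initial tangent. A loop is called {\bf convex} if $\kappa\geq a$, its angle
lies in $[0,\pi)$, and it bounds an immersed disc $D$ on its left, whose
exterior angle at the base point is the angle of the loop. We give $D$ the
pulled back metric. Since the boundary is convex, shortest paths in $D$ are
geodesics. The following bound is of the type used in \cite{sch12a,sch12b}.

\begin{lem}
\label{lem:length}
The length $L$ of a convex loop is at most $2\pi/(a-k)$.
\end{lem}

\begin{proof}
Each interior point of $D$ is joined to a nearest boundary point, which is not
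a corner, by a normal geodesic. The Jacobian $j$ of the normal exponential map
is positive before the end of such a geodesic, and it satisfies $j''+Kj=0$,
$j(0)=1$, $j'(0)\leq-k$. By comparison $j(t)\leq\rme^{-kt}$, so that
$k^2\operatorname{area}(D)\leq kL$. The Gauss-Bonnet formula yields
$2\pi\geq aL-kL$.
\end{proof}

\begin{lem}
\label{lem:stable}
Let $\gamma_n\to\gamma$ be loops with $\kappa\geq a$ that converge in $C^2$.
\begin{enumerate}
\item[(i)] If all $\gamma_n$ are convex, then so is $\gamma$.
\item[(ii)] If $\gamma$ is convex and the $\gamma_n$ have non-negative angle,
then $\gamma_n$ is convex for large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be the disc of a convex loop with $\kappa\leq b$, let
$x\in\partial D$, and let $r$ be small compared with $1/b$ and the convexity
radius of $M$. Because shortest paths in $D$ are geodesics, the $r$-ball of $D$
about $x$ is mapped isometrically onto a convex subset of the $r$-ball of $M$.
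This set contains an arc of length $r/2$ with $\kappa\geq a$. Hence it contains
a round disc whose radius depends only on $a$, $b$, $r$ and the metric.
Consequently the interior angle of $D$ is bounded away from zero, and in a
neighbourhood of $x$ of uniform size $D$ is the region on one side of a single
uniformly Lipschitz graph. Thus $\partial D$ has a collar of uniform width.

A displacement of the boundary that is $C^1$-small in terms of these constants
can be interpolated across the collar, which produces an immersed disc for the
displaced loop. For (i) move $\gamma_n$ to $\gamma$, noting that the angles
stay away from $\pi$. For (ii) move $\gamma$ to $\gamma_n$.
\end{proof}

We use three results of Angenent on the curve shortening flow $\gamma_t$ of a
closed immersed curve whose self-intersections are transverse at $t=0$.
\begin{enumerate}
\item[(A1)] If the maximal time $T$ is finite, then for each $\eps>0$ there are
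times arbitrarily near $T$ at which some arc of length at most $\eps$ has total
curvature greater than $\pi-\eps$ in absolute value
\cite[Section 9]{ang90}.
\item[(A2)] The self-intersections are finite in number, and they are transverse
except at a discrete set of times \cite[Section 1]{ang91}.
\item[(A3)] The number of intersections of two branches near a point of
tangency drops strictly as time passes the moment of tangency
\cite{ang88,ang91}.
\end{enumerate}
The formation of convex loops at singularities is also exploited in
\cite{ang05}.

\begin{lem}
\label{lem:loop}
The periodic extension of a closed immersed curve with $\kappa>a$ has a subarc
that is a convex loop.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:length} and \ref{lem:stable}(i) we may perturb the curve so
that its self-intersections are transverse. Under curve shortening
\[
\partial_t\kappa=\partial_s^2\kappa+\kappa(\kappa^2+K).
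\]
By the maximum principle $\kappa>a$ is preserved and $T$ is finite.

We first find a convex loop at some time $t_0<T$. Fix $r>0$ so small that, in
normal coordinates on any closed $r$-ball, curves with $\kappa\geq a$ have
Euclidean curvature at least $a/2$. Choose $\eps$ much smaller than $ar^2$,
and a time $t_0$ as in (A1) at which all self-intersections are transverse. Let
$U$ be the closed $r$-ball about a point of the short arc.

Suppose that no subarc in $U$ is a simple loop. Then the short arc extends to
a simple arc with both ends on $\partial U$. The region of $U$ on its left is
locally convex in the Euclidean sense, hence convex. Its boundary contains an
arc of curvature at least $a/2$ from the centre to $\partial U$, so its width
is bounded below independently of $\eps$. On the other hand, it has two
supporting lines, at points $O(\eps)$ apart, whose directions differ by
$\pi-O(\eps)$. So its width is $O(\eps)$, a contradiction.

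Among the finitely many subarcs that are simple loops in $U$ take one that
encloses the least area. It is oriented counterclockwise by the Umlaufsatz. If
its interior angle exceeded $\pi$, the continuation of the curve past the
corner would enter the enclosed disc. Following it until it first meets the
loop or itself, we would get a subarc that is a simple loop of smaller area.
Hence the chosen loop is convex.

Let $t_1$ be the infimum of the times at which $\gamma_t$ has a convex loop.
By Lemmas \ref{lem:length} and \ref{lem:stable}(i), $\gamma_{t_1}$ has one.
Suppose $t_1>0$. If this loop has positive angle, or consists of full periods,
then it persists for slightly smaller $t$ by Lemma \ref{lem:stable}(ii).
Otherwise its ends lie on two branches that are tangent with equal orientation.
By (A2), (A3) and parity, these branches have at least two transverse
intersections nearby at slightly earlier times. Consecutive intersections give
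loops with angles of opposite sign, and one of these is convex by Lemma
\ref{lem:stable}(ii). In each case we contradict the choice of $t_1$.
Hence $t_1=0$.
\end{proof}


\section{A surface of section\label{sec:section}}

We prove Theorem \ref{thm:section}. Let $X$ be the vector field of
\eqref{eq:main} on $Y$ and $\phi_t$ its flow. It spans the kernel of the
restriction $\omega$ of $\omega_\sigma$, and so it preserves a volume form. The
form $\omega$ is exact, because its class comes from $M$ and $\chi(M)\neq0$.

Let $B\subset Y$ be the union of the finitely many periodic orbits. Replacing
each of them by its torus of normal directions, we compactify $Y\setminus B$ to
a manifold $\hat Y$ with boundary. The flow extends smoothly to $\hat Y$ by the
linearised flow. Set
\[
\MM=\big\{(z,\ell)\in(Y\setminus B)\times(0,\infty)\,:\,
\pi\phi_t(z),\ 0\leq t\leq\ell,\ \text{is a convex loop}\big\}
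\]
and let $p\co\MM\to Y\setminus B$ be the projection.

\begin{lem}
\label{lem:surface}
$\MM$ is a surface without boundary, and $p$ is a proper immersion transverse
to $X$.
\end{lem}

\begin{proof}
A loop of a trajectory with angle zero is a periodic orbit. Hence the loops in
$\MM$ have angle in $(0,\pi)$, that is, $z$ and $\phi_\ell(z)$ are linearly
independent. Moving $(z,\ell)$ in the direction $(\alpha X,\beta)$ moves the
two ends of the arc with velocities $\alpha z$ and
$(\alpha+\beta)\phi_\ell(z)$. The difference of these velocities is an
isomorphism in $(\alpha,\beta)$. So the equation $\pi(z)=\pi\phi_\ell(z)$
defines a surface near each point of $\MM$, and this surface is immersed into
$Y$ transversely to $X$. By Lemma \ref{lem:stable}(ii) it agrees locally with
$\MM$. The length $\ell$ is bounded above by Lemma \ref{lem:length}, and below
because $f$ is bounded. Properness follows from Lemma \ref{lem:stable}(i).
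\end{proof}

Co-orient $\MM$ by $X$. Intersection with $\MM$ defines a class in
$H^1(Y\setminus B;\Z)=H^1(\hat Y;\Z)$, which we represent by a smooth closed
$1$-form $\eta$ on $\hat Y$. If an orbit arc has both ends in a given compact
subset of $Y\setminus B$, then the integral of $\eta$ over it equals the number
of its crossings with $\MM$, up to an error that depends only on that subset.

\begin{lem}
\label{lem:positive}
We have $\int\eta(X)\,\rmd\mu>0$ for each invariant probability measure $\mu$
on $\hat Y$.
\end{lem}

\begin{proof}
We may assume that $\mu$ is ergodic. First let $\mu(\partial\hat Y)=0$. Choose
a recurrent point $z\in Y\setminus B$ in the support of $\mu$ whose orbit is
equidistributed with respect to $\mu$, and times $T_n\to\infty$ with
$\phi_{T_n}(z)\to z$. Interpolating between $\pi\phi_{T_n+t}(z)$ and
$\pi\phi_t(z)$ for $t\in[0,1]$, we close up the trajectory to a curve with
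$\kappa>a$. It has a convex loop by Lemma \ref{lem:loop}, of length bounded by
Lemma \ref{lem:length}. Either one of these loops misses the modified part, or
a subsequence of them converges to a loop of the trajectory of $z$, which is
convex by Lemma \ref{lem:stable}(i). In both cases the orbit of $z$ meets
$p(\MM)$. A flow box around the intersection point has positive measure. So the
orbit crosses $\MM$ with positive frequency, and the claim follows for $\mu$.

Now let $\mu$ live on the torus over a periodic orbit $\gamma$. We claim that
there are a tube around $\gamma$ and a number $T$ such that each orbit arc of
length $T$ in the tube, other than arcs of $\gamma$, crosses $\MM$. By Lemma
\ref{lem:loop} the trajectory of $\gamma$ has a convex loop. If its angle is
positive, the claim follows from Lemma \ref{lem:stable}(ii). Otherwise the loop
is an oval, say of length $\ell$, and it has conjugate points by assumption.
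Write a nearby trajectory as a normal graph $u$ over the oval. The difference
$v(s)=u(s+\ell)-u(s)$ is non-trivial, and it solves a linear equation whose
coefficients are close to those of the linearised equation. By Sturm's
separation theorem $v$ has simple zeros with bounded gaps. They give loops
close to the oval whose angles alternate in sign. Every second one is convex by
Lemma \ref{lem:stable}(ii), which proves the claim.

Each smaller closed tube $N$ contains arbitrarily long orbit arcs with ends in
a fixed compact subset of $N\setminus\gamma$. Indeed, if the arcs in $N$ with
ends on $\partial N$ have bounded length, then all points near $\gamma$ have a
half-orbit in $N$, and Poincar\'e recurrence provides the arcs. In the limit
such arcs define an invariant probability measure on the blown-up tube for
which $\eta(X)$ has mean at least $1/T$. Shrinking $N$, we get such a measure
on the boundary torus. The flow on this torus is the suspension of a circle
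diffeomorphism with constant return time, so all its invariant probability
measures have the same asymptotic cycle. Hence
$\int\eta(X)\,\rmd\mu\geq1/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
We begin as in Schwartzman \cite{schw57} and Fried \cite{fri82}. By Lemma
\ref{lem:positive} and compactness, the form
$\frac1T\int_0^T\phi_t^*\eta\,\rmd t$ is positive on $X$ for large $T$. It has
integral periods, so it defines a fibration $\hat Y\to\R/\Z$ with fibres
transverse to $X$. Let $S$ be a component of a fibre and $P$ its first return
map. The map $P$ preserves $\omega$, which is an area form of finite total area
on the interior of $S$. Since $\omega$ is exact, $\partial S\neq\emptyset$.
Collapse each boundary circle to a point, called a puncture. Then $P$ becomes
an area and orientation preserving homeomorphism of a closed surface. Its
periodic points are precisely the punctures, because $B$ contains all periodic
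orbits.

Let $S$ have genus zero. By Franks \cite{fra92,fra96}, an area and orientation
preserving homeomorphism of the sphere with finitely many periodic points has
exactly two, and both are fixed. So $\hat Y$ is the product of a torus and an
interval. Hence $B$ has two components and $Y$ is a union of two solid tori.
In particular $\pi_1Y$ is cyclic, and $M=S^2$.

Suppose that $S$ has positive genus. Pass to a finite characteristic cover of
$S$ of genus at least two, and to an iterate of a lift of $P$ that fixes all
punctures. By Le Calvez \cite{lec}, an area and orientation preserving
homeomorphism of a closed surface of genus at least two with finitely many
periodic points has an iterate that is isotopic to the identity relative to its
fixed point set. Call this iterate $Q$. Its mapping torus over the punctured
surface covers $Y\setminus B$. For a closed curve $c$ in the punctured surface,
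the flow cylinder from $c$ to $Q(c)$ and the trace of $c$ under the isotopy
form a $2$-cycle in that mapping torus. The form $\omega$ is exact and vanishes
on the flow cylinder. So the signed area swept out by $c$ is zero for all $c$,
which means that the mean rotation vector of $Q$ vanishes. But in genus at
least two, an area preserving homeomorphism isotopic to the identity whose mean
rotation vector is a real multiple of an integral class has infinitely many
periodic points \cite{glp,pra}. This is a contradiction.
\end{proof}


\section{The oscillation lemma\label{sec:osc}}

We consider a smooth family of scalar equations
\begin{equation}
\label{eq:scalar}
u''=F_s(t,u,u'),\qquad s>-1,
\end{equation}
that are $2\pi$-periodic in $t$ and satisfy $\partial_sF_s>0$. We assume that
$F=F_0$ is globally Lipschitz, that $F(t,0,0)=0$, and that the flow for $s=0$
preserves the area forms $m(t,u,u')\,\rmd u\wedge\rmd u'$. Here $m$ is smooth,
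$2\pi$-periodic in $t$, and lies between positive constants. A solution means a
solution for $s=0$ unless $s$ is specified.

Let $e$ be an isolated $2\pi$-periodic solution without conjugate points, and
let $\LL v=v''-F_{u'}v'-F_uv$ be the linearisation along $e$. Invariance of the
area gives $\frac{\rmd}{\rmd t}m=-mF_{u'}$ along $e$, so $\LL$ is self-adjoint
on periodic functions for the weight $m$. The lowest eigenvalue of $-\LL$ is
simple, and it is non-negative because there are no conjugate points. Hence
\[
(v,\tau)\longmapsto\Big(\LL v-\tau\,\partial_sF,\ \int_0^{2\pi}v\Big)
\]
is an isomorphism, and the preimage of $(0,1)$ has $v>0$. Indeed, if the lowest
eigenvalue is zero then $v$ is its eigenfunction, and otherwise the maximum
principle applies. By the implicit function theorem the $2\pi$-periodic
solutions of \eqref{eq:scalar} with $(u,s)$ near $(e,0)$ form a curve
\[
\big(u_\eps,s(\eps)\big),\qquad u_0=e,\quad\partial_\eps u_\eps>0,
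\]
the {\bf branch} of $e$. As $e$ is isolated, $s(\eps)\neq0$ for small
$\eps\neq0$. We call $e$ {\bf focusing} if $s(\eps)$ has the sign of $\eps$.

We measure the distance from a solution $u$ to $e$ at time $t$ by the norm of
$(u-e,u'-e')$. For $u\neq e$ all zeros of $u-e$ are simple.

\begin{lem}
\label{lem:osc}
Let $e$ be a $2\pi$-periodic solution that has conjugate points or is focusing.
For each small $r_0>0$ there is $r>0$ with the following property. If a
solution $u\neq e$ starts within distance $r$ of $e$, then $u-e$ has seven
zeros in forward time before the distance reaches $r_0$.
\end{lem}

\begin{proof}
It suffices to show that no solution stays within distance $r_0$ of $e$, and
strictly on one side of $e$, for a half-line of times. Indeed, suppose that the
lemma fails for solutions $u_n$ that start closer and closer to $e$. Either
some $u_n$ never reaches distance $r_0$, or the exit times tend to infinity and
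translates of the $u_n$ subconverge to a solution other than $e$ on a negative
half-line. In both cases we get a half-orbit near $e$ with at most six zeros.

If $e$ has conjugate points, Sturm's separation theorem excludes such a
half-orbit, as in the proof of Lemma \ref{lem:positive}. Let $e$ be focusing.
Write solutions near $e$ as $u(t)=u_{\eps(t)}(t)$. The equation becomes
$\eps''=R(t,\eps,w)$ with $w=\eps'$, where
\[
R(t,\eps,0)=\big(F_0-F_{s(\eps)}\big)(t,u_\eps,u_\eps')\big/\partial_\eps u_\eps
\]
has the sign of $-\eps$. The invariant density $n$ in these coordinates
satisfies $n_t+wn_\eps+(nR)_w=0$. Therefore the momentum
$W=\int_0^wn(t,\eps,\xi)\,\rmd\xi$, which is comparable to $w$, evolves by
\[
W'=(nR)(t,\eps,0)+\int_0^w(w-\xi)\,n_\eps(t,\eps,\xi)\,\rmd\xi
\ \leq\ (nR)(t,\eps,0)+CW^2 .
\]
Suppose that $\eps>0$ on a forward half-orbit near $e$. If $W$ is negative at
some time, then $W'\leq CW^2$ shows that it stays negative and decays no faster
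than a multiple of $1/t$. So $\eps$ reaches zero, a contradiction. If $W\geq0$
throughout, then $\eps$ is non-decreasing and bounded. So $W$ and $W^2$ are
integrable, and $W'\leq-c+CW^2$ for some $c>0$. This forces $W\to-\infty$,
again a contradiction. The other cases follow by reversing the signs of $t$ and
$\eps$.
\end{proof}

Let $\Theta_q$ be the total clockwise angle covered by $(u-e,u'-e')$ during
$[0,2\pi q]$, regarded as a function of the initial value. We use the
Poincar\'e-Birkhoff theorem in the following form, see \cite{reb97}. If
$\Theta_q-4\pi$ is positive on one and negative on the other of two circles
about the origin, then the annulus between them contains the initial value of a
$2\pi q$-periodic solution with $\Theta_q=4\pi$. (A radial change of
coordinates makes the invariant area form standard and keeps the circles
strictly star-shaped.) The vertical axis is always crossed clockwise. So for
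such a solution $u-e$ has exactly four zeros in $[0,2\pi q)$, and its least
period in $2\pi\Z$ is at least $\pi q$. In the situation of Lemma
\ref{lem:osc}, compactness gives
\begin{equation}
\label{eq:twist}
\Theta_q>4\pi\quad\text{on the circle of radius $r$, for all large $q$.}
\end{equation}

\begin{prop}
\label{prop:sub}
Let the zero solution be isolated among the $2\pi$-periodic solutions and have
no conjugate points.
\begin{enumerate}
\item[(a)] If it is focusing, then each of its $C^1$-neighbourhoods contains
infinitely many solutions with periods in $2\pi\Z$.
\item[(b)] Suppose that its branch has $s(\eps)>0$ for $\eps<0$. Suppose also
that the pairs $(u,s)$, with $s\geq0$ and $u\leq0$ a $2\pi$-periodic solution of
\eqref{eq:scalar}, form a bounded subset of $C^1\times\R$. Then there are
infinitely many solutions $u\leq0$ with periods in $2\pi\Z$.
\end{enumerate}
\end{prop}

Part (a) is a relative of Yan's theorem \cite{yan}. The degree argument in (b)
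is of Ambrosetti-Prodi type, cf.\ \cite{fmn86}. For the combination of
truncation and the Poincar\'e-Birkhoff theorem compare \cite{boz13}.

\begin{proof}
(a) Take $e=0$. Solutions of the linearised equation have at most one zero, so
they turn by less than $2\pi$. Hence for each $q$ we have $\Theta_q<4\pi$ on a
sufficiently small circle. With \eqref{eq:twist} we get, for all large $q$, a
$2\pi q$-periodic solution that starts within distance $r$ of $0$ and has four
zeros per period. By Lemma \ref{lem:osc} it stays within distance $r_0$.

(b) We may assume that there are only finitely many $2\pi$-periodic solutions
$e\leq0$. Those other than $0$ are strictly negative. We claim that one of the
negative ones has conjugate points or is focusing.

Suppose not. For $s>0$ consider the Leray-Schauder degree of
\[
u\longmapsto u-(\partial_t^2-1)^{-1}\big(F_s(\cdot,u,u')-u\big)
\]
on the negative functions in a large ball of $C^1(\R/2\pi\Z)$. No solution has
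maximum $0$, because $F_s(t,0,0)>0$. So the degree is independent of $s>0$, and
it vanishes because there are no solutions for large $s$. For small $s$ all
solutions lie on the finitely many branches. At $u_\eps$ only the principal
eigenvalue of $-\LL$ can be non-positive. Pairing the identity
$\LL\,\partial_\eps u_\eps=s'(\eps)\,\partial_sF$ with the positive adjoint
eigenfunction, we see that this eigenvalue has the sign of $-s'(\eps)$. Thus,
for a common regular value $s>0$ of the branches, $u_\eps$ contributes
$-\operatorname{sign}s'(\eps)$. The half $\eps<0$ of the branch of $0$
contributes $1$ in total. The branch of a negative solution that is not
focusing contributes $0$ or $1$. This contradiction proves the claim.

Let $e<0$ be as in the claim. Replace the equation by
\[
u''=F(t,u,u')+\Lambda\max(u,0)/m(t,u,u').
\]
The right hand side is locally Lipschitz with linear growth, and the same area
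forms are preserved. Nothing has changed near $e$, so \eqref{eq:twist} still
holds. For large $\Lambda$ we have $u''>0$ whenever $u>0$ and $u'=0$. Hence all
periodic solutions satisfy $u\leq0$ and solve the original equation. Moreover,
$(u,u')$ never crosses the positive $u$-axis clockwise, so it turns clockwise
by at most $2\pi$ about $(0,0)$. For fixed $q$, solutions that start on a
sufficiently large circle remain arbitrarily large during $[0,2\pi q]$. They
therefore have $\Theta_q<4\pi$. The Poincar\'e-Birkhoff theorem applies for all
large $q$.
\end{proof}


\section{Ovals without conjugate points\label{sec:ovals}}

We prove Theorem \ref{thm:flat}. In the hyperbolic case we lift to the
universal cover and fix $a$ with $1<a<\min f$. Let $\gamma$ be an oval with disc
$D$. Any two points of $D$ are joined by a shortest path, which is a geodesic,
and on the sphere has length at most $\pi$. So $D$ is embedded, and $\gamma$ is
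a simple strictly convex curve. On the sphere such a curve lies in an open
hemisphere. We use the gnomonic chart of this hemisphere, respectively the
Klein model, with coordinate $x\in\R^2$. In the Klein model we put the origin
in the interior of $D$.

In these charts geodesics are straight lines, so trajectories have positive
Euclidean curvature. Parametrise them by the angle $\theta$ of the right hand
normal $\nu=(\cos\theta,\sin\theta)$. The {\bf support function}
$h=\langle x,\nu\rangle$ determines the curve by $x=h\nu+h'\nu'$, and
\eqref{eq:main} becomes
\begin{equation}
\label{eq:support}
h''+h=\rho(\theta,x),\qquad
\rho=\frac1f\left(\frac{1+K|x|^2}{1+Kh^2}\right)^{3/2},\quad K=\pm1 .
\end{equation}
Equivalently, $x'=\rho\nu'$. The restrictions of $\omega$ to the slices
$\{\theta=\text{const}\}$ give an invariant density $m(\theta,x)>0$. With
$G=m\rho$, invariance reads
\begin{equation}
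\label{eq:cont}
\partial_\theta m+\langle\nabla_xG,\nu'\rangle=0 .
\end{equation}
The variation of $h$ at fixed $\theta$ is the normal variation of the curve. So
conjugate points have the same meaning as before.

\begin{lem}
\label{lem:extend}
Let the disc $\{|x|\leq r\}$ lie in the chart. The restrictions of $m$ and
$\rho$ to it extend to smooth positive functions on $\R/2\pi\Z\times\R^2$ that
satisfy \eqref{eq:cont} and are constant for large $|x|$. In the hyperbolic
case we can achieve $\rho\leq1/a$ everywhere.
\end{lem}

\begin{proof}
Choose $r<r_1<r_2$ and a cut off function $\psi$ with compact support in the
chart that equals $1$ for $|x|\leq r_2$. By \eqref{eq:cont} the vector field
$V=\int_0^{2\pi}G\nu'\,\rmd\theta$ is divergence free. Cutting off its stream
function with $\psi$, we get a compactly supported divergence free field
$\tilde V$. Set
\[
\tilde G=\psi G+\tfrac1\pi\langle\tilde V-\psi V,\nu'\rangle+b(x),\qquad
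\tilde m=\psi\,m(0,x)-\int_0^\theta\langle\nabla_x\tilde G,\nu'\rangle\,
\rmd\theta+b_1(x).
\]
Here $b\geq0$ vanishes for $|x|\leq r_1$ and is a large constant for
$|x|\geq r_2$, so that $\tilde G>0$. Then $b_1\geq0$ is chosen to vanish for
$|x|\leq r$ and to be a large constant for $|x|\geq r_1$. The function
$\tilde m$ is periodic in $\theta$ because
$\int_0^{2\pi}\tilde G\nu'\,\rmd\theta=\tilde V$. For $|x|\leq r_1$ we have
$\tilde G=G$ and $\tilde m=m+b_1$, so that $\tilde G/\tilde m\leq\rho$. For
$|x|\geq r_1$ the function $\tilde m$ is positive and $\tilde G/\tilde m$ is as
small as we please. Finally, in the hyperbolic case the original $\rho$ is at
most $1/a$, since $|h|\leq|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\gamma$ have no conjugate points, and suppose that there are only finitely
many periodic orbits. Extend \eqref{eq:support} by Lemma \ref{lem:extend}, with
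$D\subset\{|x|<r\}$. Let $h_\gamma$ be the support function of $\gamma$. In
terms of $u=h-h_\gamma$ the family
\[
h''+h=(1+s)\rho
\]
satisfies the assumptions of Section \ref{sec:osc}. Near $\gamma$ it describes
the curves of geodesic curvature $f/(1+s)$. Periodic solutions for $s=0$ that
stay in $\{|x|\leq r\}$ are closed trajectories, and only finitely many of them
belong to a given periodic orbit. So it suffices to find infinitely many such
solutions. Consider the branch of $u=0$. If $0$ is focusing, Proposition
\ref{prop:sub}(a) applies. Two cases remain.

{\it Case 1: $s(\eps)>0$ for $\eps<0$.} A periodic solution with
$h\leq h_\gamma$ describes a closed curve in $D$. Indeed, the curve bends to
the left, so the maximum of $\langle\,\cdot\,,\nu\rangle$ on it is attained at
a point with right hand normal $\nu$. Hence these solutions are bounded in
$C^1$. The identity $\int h=(1+s)\int\rho$ then bounds $s$. Proposition
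\ref{prop:sub}(b) gives infinitely many closed trajectories in $D$.

{\it Case 2: $s(\eps)<0$ for $\eps>0$.} This says that $\gamma$ is approximated
from outside by simple convex curves of geodesic curvature $cf$, with constants
$c>1$ that tend to $1$.

On the sphere we use polar duality $(x,v)\mapsto(x\times v,-v)$, where
$S^2\subset\R^3$. It is an involution of $Y$, and it takes a curve of geodesic
curvature $\kappa>0$ to one of geodesic curvature $1/\kappa$. So it carries
the orbits of \eqref{eq:main} to those of another volume preserving equation of
this form, whose curvature function $f^*$ is $1/f$ composed with the
involution. Case 1 used no other property of the equation. The dual curve
$\gamma^*$ bounds the polar body of $D$. Differentiating
$\langle x,x\times v\rangle=0$ shows that normal variations of $\gamma$ and
$\gamma^*$ agree up to sign, so $\gamma^*$ is an oval without conjugate points.
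Duality reverses inclusions. Hence $\gamma^*$ is approximated from inside by
simple convex curves of geodesic curvature $f^*/c$. These lie on the branch of
$\gamma^*$, which is therefore as in Case 1. So the dual equation has
infinitely many periodic orbits, and so has the original one.

In the hyperbolic case we use instead $u=h_\gamma-h$ and the family
\[
h''+h=\rho/(1+s).
\]
It satisfies the assumptions of Section \ref{sec:osc}, and now the branch of
$0$ has $s>0$ on the side $u<0$. Define $r_*\in(1/a,1)$ by
\[
(1-r_*^2)^{-1/2}=\frac{a}{a-1}\,(1-a^{-2})^{-1/2},
\]
and take $r>r_*$ in Lemma \ref{lem:extend}. We claim that each periodic
solution with $s\geq0$ and $h\geq h_\gamma>0$ stays in $\{|x|\leq r_*\}$.

We have $(|x|^2/2)'=h'\rho/(1+s)$. So a maximum $\theta_1$ of $|x|$ is a
critical point of $h$, with $h=|x|$. Suppose that $h(\theta_1)>r_*$. Then
$h''(\theta_1)<0$, because $\rho\leq1/a$. Let $\theta_0$ be the preceding
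critical point of $h$. On $(\theta_0,\theta_1)$ both $h$ and $|x|$ increase.
Hence $h''(\theta_0)\geq0$, and $|x|=h\leq1/a$ at $\theta_0$. On this interval,
as long as $|x|\leq r$, the formula for $\rho$ in \eqref{eq:support} gives
\[
\left(\frac1{\sqrt{1-|x|^2}}\right)'\leq
\frac1a\left(\frac h{\sqrt{1-h^2}}\right)' .
\]
Integrating from $\theta_0$ and using $0<h\leq|x|<1$ we obtain
\[
\Big(1-\frac1a\Big)(1-|x|^2)^{-1/2}\leq(1-a^{-2})^{-1/2}.
\]
So $|x|$ never exceeds $r_*$ on $[\theta_0,\theta_1]$. This contradiction
proves the claim.

The claim bounds the solutions in $C^1$, and
$\int h_\gamma\leq\int h=\int\rho/(1+s)$ bounds $s$. Proposition
\ref{prop:sub}(b) gives infinitely many periodic solutions with
$h\geq h_\gamma$, and by the claim they stay in $\{|x|\leq r\}$.
\end{proof}

\begin{rem}
\label{rem:contact}
Corollary \ref{cor:round} does not reduce to Reeb dynamics. Let $f$ be a
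positive function on the round sphere. Suppose that a closed trajectory of
length $L$ bounds a disc $D$ on its left. Up to an overall sign, the integral
of any primitive of $\omega$ over the corresponding orbit is
\[
L-\int_Df+\frac12\int_{S^2}f .
\]
Take $f$ rotationally symmetric with $f=\cot r$ at two distances
$r_1<r_2<\pi/2$ from a pole, so that both parallels are trajectories. If $f$ is
made very large between them, the two integrals have opposite signs. Then the
level is not of contact type.
\end{rem}


\end{document}
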